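\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bm}{\bar\mu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Sharp Gap Theorems for the Chern--Moser Tensor and the Stein Fillings of CR Manifolds\footnote{Key words: Chern--Moser tensor, CR Yamabe constant, Calabi operator, Stein filling, Sasakian manifold, sphere theorem}
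\footnote{2020 Mathematics Subject Classification. Primary: 32V05. Secondary: 32V20, 32S05, 53C24, 53C25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed strictly pseudoconvex CR manifold of dimension $2n+1\geq5$ bounds a normal Stein space. We prove that if the Webster curvature is $\frac n2$-positive, then this space has no middle cohomology and no complete intersection singularities. Nothing is assumed about the torsion. For even $n$ the same conclusion follows from a CR invariant inequality between an $L^{n+1}$ norm of the Chern--Moser tensor and the CR Yamabe constant. Both hypotheses are optimal. As an application, a closed Sasakian five-manifold with $\|C\|_{L^3}<\lambda(M)/\sqrt6$ is covered by $S^5$, with no condition on its Ricci or scalar curvature. Equality is attained on $S^2\times S^3$.
\end{abstract}

\section{Introduction}

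The Weyl tensor and the Yamabe constant are the basic invariants of a conformal class, and in dimension four their ratio controls the topology. Gursky \cite{Gur98,Gur00} showed that a non-zero harmonic two-form forces a sharp lower bound on the $L^2$ norm of the Weyl tensor in terms of the Yamabe constant. Chang, Gursky and Yang \cite{CGY} proved a sharp conformally invariant sphere theorem. Neither result asks the conformal class to contain a special metric.

On a strictly pseudoconvex CR manifold $M^{2n+1}$ with a contact form, the Webster curvature splits as
\begin{align}
R_{\alpha\bb\gamma\bm}={}&C_{\alpha\bb\gamma\bm}+\frac{1}{n+2}\big(E_{\alpha\bb}\delta_{\gamma\mu}+E_{\gamma\bm}\delta_{\alpha\beta}+E_{\alpha\bm}\delta_{\gamma\beta}+E_{\gamma\bb}\delta_{\alpha\mu}\big)\nonumber\\
&+\frac{\rho}{n(n+1)}\big(\delta_{\alpha\beta}\delta_{\gamma\mu}+\delta_{\alpha\mu}\delta_{\gamma\beta}\big),\label{dec}
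\end{align}
where $C$ is the Chern--Moser tensor, $E$ the traceless Ricci tensor and $\rho$ the scalar curvature. The norm $\|C\|_{L^{n+1}}$ and the CR Yamabe constant $\lambda(M)$ do not depend on the contact form. Dong, Lin and Ren \cite{DLR} proved that a compact Sasakian pseudo-Einstein manifold with $\rho>0$ is a space form once $\|C\|_{L^{n+1}}/\lambda(M)$ is small. They extended this to Sasakian manifolds of constant scalar curvature on which $E$ is small as well. Their inequality for $C$ is CR invariant, but their argument needs a torsion-free contact form of constant scalar curvature, and a general CR manifold has no such form. This leaves two questions.

\begin{problem}\mbox{}\par
\begin{enumerate}[(i)]
\item What does curvature pinching, and in particular a bound on $\|C\|_{L^{n+1}}/\lambda(M)$, imply for an arbitrary closed strictly pseudoconvex CR manifold? What is the best constant?
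\item Does such a bound alone single out the sphere among Sasakian manifolds?
\end{enumerate}
\end{problem}

The answer to (i) cannot be a sphere theorem, because $S^1\times S^{2n}$ has $C=0$ and $\lambda>0$. It is instead a statement about the normal Stein space $X$ bounded by $M$. A Stein manifold of dimension $n+1$ has no cohomology above degree $n+1$. We show that curvature governs exactly this top degree, together with the singularities of $X$. Regard $R$ and $C$ as Hermitian operators on symmetric two-tensors, and let $n\geq2$. The results are the following.
\begin{enumerate}
\item If $R$ is $\frac n2$-positive for some contact form, then $X$ has no middle cohomology and no complete intersection singular point, and its Gorenstein singular points are rigid (Theorem \ref{main1}). The number $\frac n2$ is optimal, and the cohomology in lower degrees need not vanish.
\item Let $n$ be even, and let $|C|_-$ be minus the sum of the $\frac n2$ lowest eigenvalues of $C$. If
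\[
(n+1)\,\big\||C|_-\big\|_{L^{n+1}}<\lambda(M),
\]
then $X$ has no middle cohomology and no complete intersection singular point (Theorem \ref{main2}). The constant is optimal for every even $n$. In dimension five it suffices that $\|C\|_{L^3}<\lambda(M)/\sqrt6$, and this is optimal too.
\item A closed Sasakian five-manifold with $\|C\|_{L^3}<\lambda(M)/\sqrt6$ has universal cover diffeomorphic to $S^5$ (Theorem \ref{main3}). This answers (ii) in dimension five, with the best constant.
\end{enumerate}
The first two results give a smoothness criterion in the complex Plateau problem, a differentiable sphere theorem, and obstructions that depend only on the cohomology ring of $M$ (Corollary \ref{cor}).

The difficulty is the torsion. In the middle degree, the harmonic forms of the Rumin and Kohn--Rossi theories satisfy second order equations that contain the torsion, so the usual Bochner argument does not apply. We work instead with \emph{closed} forms $\theta\wedge\varphi$, where $\varphi$ has pure type $(p,q)$ and $p+q=n$. These satisfy a first order system whose Weitzenb\"ock formula has no torsion term. The main new point is that such forms are forced to exist. A middle cohomology class of $X$ has both a holomorphic and an antiholomorphic representative. If there were no closed forms of pure type, comparing the two along $M$ would show that the class is zero. Singular points are detected in the same way, using the weights of the cohomology of their links.

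Several ingredients come from earlier work. Weitzenb\"ock formulas for horizontal forms go back to Tanaka \cite{Tan} and were developed by Lee \cite{Lee}, Rumin \cite{Rum} and Case \cite{Case}. The operator on symmetric tensors is the CR version of the Calabi operator. Broder, Nienhaus, Petersen, Stanfield and Wink \cite{BNPSW} proved that a compact K\"ahler manifold on which it is $\frac n2$-positive has the rational cohomology of $\C P^n$, and Lemma \ref{alg}(1) is a variant of their estimate. The cancellation of $E$ for $p=q$ parallels Bourguignon's formula \cite{Bou}. The conformal change in Proposition \ref{van} is the modified Yamabe argument of \cite{Gur00}. The link between singularities and Kohn--Rossi cohomology is due to Yau \cite{Yau}. To our knowledge, no curvature condition independent of the torsion was known to restrict the middle cohomology of the filling of a non-spherical CR manifold.

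Two limitations should be noted. For odd $n$ the tensor $E$ does not cancel, and we obtain only the pointwise theorem. In Theorem \ref{main3} we do not prove that the deck group acts linearly.

\section{Pseudo-Hermitian Geometry}

Throughout, $M$ is a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\geq5$. We follow the conventions of \cite{Lee}. Let $\theta$ be a positive contact form with Reeb field $T$, and let $\theta^\alpha$ be a unitary admissible coframe, with dual frame $Z_\alpha$. Then
\begin{equation}\label{str}
d\theta=\ii\,\theta^\alpha\wedge\theta^{\ba},\qquad d\theta^\alpha=\theta^\beta\wedge\theta_\beta^\alpha+\theta\wedge\tau^\alpha .
\end{equation}
Repeated Greek indices are summed, and integrals are taken against $\theta\wedge(d\theta)^n$. We call $M$ Sasakian if the torsion $\tau^\alpha$ vanishes for some $\theta$. The Webster curvature $R_{\alpha\bb\gamma\bm}$ is symmetric in $\alpha,\gamma$ and in $\beta,\mu$. We put $|C|^2=\sum|C_{\alpha\bb\gamma\bm}|^2$; the norm used in \cite{DLR} is twice this one.

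A form is \emph{horizontal} if its contraction with $T$ vanishes. On horizontal forms let $e_\alpha,\bar e_\alpha$ be exterior multiplication by $\theta^\alpha,\theta^{\ba}$, and let $\iota_\alpha,\bar\iota_\alpha$ be their adjoints. With $\nabla$ the Tanaka--Webster connection, set
\[
\partial_b=e_\alpha\nabla_\alpha,\qquad \bar\partial_b=\bar e_\alpha\nabla_{\ba},\qquad d_b=\partial_b+\bar\partial_b .
\]
By \eqref{str}, $d\varphi\equiv d_b\varphi$ modulo $\theta$. The formal adjoints are $\partial_b^*=-\iota_\alpha\nabla_{\ba}$ and $\bar\partial_b^*=-\bar\iota_\alpha\nabla_\alpha$. The Ricci identity \cite[Lemma 2.3]{Lee} for mixed second covariant derivatives reads
\begin{equation}\label{ric}
\nabla_{\bb}\nabla_\alpha-\nabla_\alpha\nabla_{\bb}=\ii\,\delta_{\alpha\beta}\nabla_T+R_{\alpha\bb\gamma\bm}(e_\gamma\iota_\mu-\bar e_\mu\bar\iota_\gamma).
\end{equation}
It contains no torsion term, and it is the only commutator we shall use.

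\begin{dfn}
A tensor $A$ with the symmetries of $R$ acts on complex symmetric matrices by $S\mapsto A_{\alpha\bb\gamma\bm}S_{\beta\mu}$. If $\nu_1\leq\nu_2\leq\cdots$ are the eigenvalues of this Hermitian operator, put
\[
\Sigma_k(A)=\nu_1+\dots+\nu_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,\nu_{\lfloor k\rfloor+1}.
\]
We say that $A$ is \emph{$k$-positive} if $\Sigma_k(A)>0$. For even $n$ we put $|C|_-=-\Sigma_{n/2}(C)$.
\end{dfn}

The operator $C$ has trace zero, so $0\leq|C|_-\leq\sqrt{n/2}\,|C|$. For $n=2$ it acts on a space of dimension three, and therefore
\begin{equation}\label{five}
3\,|C|_-\leq\sqrt6\,|C|,
\end{equation}
with equality when the two largest eigenvalues coincide.

Let $b_n=2+\frac2n$, $\triangle_bu=u_{\alpha\ba}+u_{\ba\alpha}$ and $|\nabla_bu|^2=2u_\alpha u_{\ba}$. The CR Yamabe constant is
\[
\lambda(M)=\inf_{u\neq0}\ \|u\|_{L^{b_n}}^{-2}\int_M b_n|\nabla_bu|^2+\rho u^2 .
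\]
For $\hat\theta=u^{2/n}\theta$ one has
\begin{equation}\label{conf}
\hat\rho=u^{-1-2/n}(-b_n\triangle_bu+\rho u),\qquad |\hat C|_-=u^{-2/n}|C|_- .
\end{equation}
In particular $\||C|_-\|_{L^{n+1}}$ is a CR invariant.

By the theorems of Boutet de Monvel \cite{BdM} and Harvey--Lawson \cite{HL}, $M$ is the boundary of a unique normal Stein space $X$ of dimension $n+1$ with finite singular set $S$. We call $X$ the \emph{filling} of $M$. By \cite{Ohs}, $X\cup M$ lies in a normal Stein space $X^+$ obtained by attaching a smooth collar.

\begin{dfn}
The \emph{middle cohomology} $IH^{n+1}(X)$ of the filling is the image of $H^{n+1}(X;\C)\to H^{n+1}(X\setminus S;\C)$.
\end{dfn}

This is the intersection cohomology of $X$ in degree $n+1$. For smooth $X$ it is just $H^{n+1}(X;\C)$. The next two examples will show that our theorems are sharp.

\begin{exm}\label{tube}
For $0\leq k\leq n+1$ let $r=|z|^2-\mathrm{Re}(z_1^2+\dots+z_k^2)-1$ on $\C^{n+1}$. The group $\Z^k$ acts on $\{r=0\}$ by real translations. The quotient is $T^k\times S^{2n+1-k}$, and its filling is smooth and homotopy equivalent to $T^k$. For $\theta=\ii\,\bar\partial r$, Webster's formula \cite{Web} gives
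\[
R_{\alpha\bb\gamma\bm}=|\partial r|^{-2}\big(\delta_{\alpha\beta}\delta_{\gamma\mu}+\delta_{\alpha\mu}\delta_{\gamma\beta}-Q_{\alpha\gamma}\overline{Q_{\beta\mu}}\big),
\]
where $Q$ is the restriction of $dz_1^2+\dots+dz_k^2$ to $T^{1,0}M$. One finds $|Q|^2=k-s(2-s)$, where $s=|\partial r|^{-2}\sum_{j\leq k}|r_{z_j}|^2\in[0,1]$. Hence
\[
\Sigma_{n/2}(R)=|\partial r|^{-2}\big(n-k+s(2-s)\big).
\]
For $k\leq n$ this is non-negative and somewhere positive. For $k=n+1$ we have $s=1$, and it vanishes identically.
\end{exm}

\begin{exm}\label{quad}
For $0\leq t<1$ let $M_t=\{z\in\C^{n+2}:\sum z_j^2=t,\ |z|=1\}$. The filling of $M_0$ has an ordinary double point. For $t>0$ the filling is smooth and homotopy equivalent to $S^{n+1}$. The manifold $M_0$ is a Sasakian circle bundle over the quadric $Q^n$. In a suitable frame,
\[
R_{\alpha\bb\gamma\bm}=\delta_{\alpha\beta}\delta_{\gamma\mu}+\delta_{\alpha\mu}\delta_{\gamma\beta}-\delta_{\alpha\gamma}\delta_{\beta\mu}.
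\]
Its eigenvalues are $2-n,2,\dots,2$, and $E=0$, $\rho=n^2$. For even $n$ it follows that $(n+1)|C|_-=\rho$.

Since $M_0$ is not spherical, it has a Yamabe minimizer \cite{JL87,JL89}. By Wang's Obata-type theorem \cite{Wang}, the minimizer is a constant multiple of the given Einstein contact form. Thus
\[
(n+1)\big\||C|_-\big\|_{L^{n+1}}=\lambda(M_0).
\]
For $n=2$ we have $M_0\cong S^2\times S^3$ and $\sqrt6\,\|C\|_{L^3}=\lambda(M_0)$.

Both sides of these equalities are continuous at $t=0$. Indeed, by Gray's theorem the $M_t$ may be viewed as a smooth family of CR structures with a common contact form, and their Yamabe quotients then agree up to a factor $1+o(1)$.
\end{exm}

\section{A general gap theorem for closed forms of pure type}

Fix $p,q\geq1$ with $p+q=n$. Let $P^{p,q}$ be the space of primitive horizontal $(p,q)$-forms. In this degree, $\varphi$ is primitive if and only if $d\theta\wedge\varphi=0$, and if and only if $\iota_\alpha\bar\iota_\alpha\varphi=0$. Define
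\[
\V^{p,q}=\{\theta\wedge\varphi:\ \varphi\text{ horizontal of type }(p,q),\ d(\theta\wedge\varphi)=0\}.
\]
Since $d(\theta\wedge\varphi)=d\theta\wedge\varphi-\theta\wedge d_b\varphi$, the condition says that $\varphi\in P^{p,q}$ and $d_b\varphi=0$.

Let $F^a$ be the $a$-th power of the ideal of complex forms generated by $\theta,\theta^1,\dots,\theta^n$, and let $\bar F^a$ be its conjugate. These ideals do not depend on $\theta$, and they are stable under $d$ by \eqref{str}. Inspecting monomials, we see that:
\begin{itemize}
\item in degree $n+1$, $F^{p+1}\cap\bar F^{q+1}$ consists of the forms $\theta\wedge\varphi$ with $\varphi$ of type $(p,q)$;
\item in degree $n$, $F^{p+1}+\bar F^{q+1}$ consists of the forms whose horizontal $(p,q)$ component is zero.
\end{itemize}
In particular $\V^{p,q}$ is a CR invariant.

For a symmetric matrix $S$ put $L_S=\overline{S_{\beta\mu}}\,\bar e_\mu\iota_\beta$, so that $L_S^*=S_{\alpha\gamma}e_\alpha\bar\iota_\gamma$. Let $A$ have the symmetries of $R$, with eigenvalues $\nu_j$ and orthonormal eigenvectors $S^j$. Define
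\[
K_A(\varphi)=\sum_j\nu_j\big(q|L_{S^j}\varphi|^2+p|L_{S^j}^*\varphi|^2\big).
\]
With $A_{\alpha\bb}=A_{\alpha\bb\gamma\bar\gamma}$, introduce the operators
\[
A'=A_{\alpha\bb}e_\alpha\iota_\beta,\qquad A''=A_{\gamma\bm}\bar e_\mu\bar\iota_\gamma,\qquad A^\sharp=A_{\alpha\bb\gamma\bm}e_\alpha\iota_\beta\bar e_\mu\bar\iota_\gamma .
\]
Since $A_{\alpha\bb\gamma\bm}=\sum_j\nu_jS^j_{\alpha\gamma}\overline{S^j_{\beta\mu}}$, the anticommutation relations give
\[
\sum_j\nu_jL_{S^j}^*L_{S^j}=A'-A^\sharp,\qquad\sum_j\nu_jL_{S^j}L_{S^j}^*=A''-A^\sharp .
\]
Therefore
\begin{equation}\label{K}
K_A(\varphi)=\la(qA'+pA''-nA^\sharp)\varphi,\varphi\ra ,
\end{equation}
which is linear in $A$.

\begin{lem}[Weitzenb\"ock formula]\label{wz}
For $\varphi\in P^{p,q}$,
\[
n\|d_b\varphi\|^2=n\|d_b^*\varphi\|^2=\int_M q\sum_\alpha|\nabla_\alpha\varphi|^2+p\sum_\alpha|\nabla_{\ba}\varphi|^2+K_R(\varphi).
\]
\end{lem}

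\begin{proof}
Let $\Box'=\partial_b\partial_b^*+\partial_b^*\partial_b$ and $\Box''=\bar\partial_b\bar\partial_b^*+\bar\partial_b^*\bar\partial_b$. Write $D_{\alpha\bb}$ for the operator \eqref{ric}. On $(p,q)$-forms,
\begin{align*}
\Box'&=-\nabla_{\ba}\nabla_\alpha+e_\alpha\iota_\beta D_{\alpha\bb}=-\nabla_{\ba}\nabla_\alpha+\ii\,p\nabla_T+R'-R^\sharp,\\
\Box''&=-\nabla_\alpha\nabla_{\ba}-\bar e_\beta\bar\iota_\alpha D_{\alpha\bb}=-\nabla_\alpha\nabla_{\ba}-\ii\,q\nabla_T+R''-R^\sharp .
\end{align*}
The terms containing $e_\alpha e_\gamma$ or $\bar e_\beta\bar e_\mu$ drop out by the symmetries of $R$. The derivative $\nabla_T$ cancels in $q\Box'+p\Box''$. By \eqref{K}, the right side of the lemma is therefore $\int\la(q\Box'+p\Box'')\varphi,\varphi\ra$.

The complex linear Hodge star of the contact distribution acts on $P^{p,q}$ as a scalar of modulus one, and $d_b^*=-*d_b*$. Hence $|\partial_b^*\varphi|=|\bar\partial_b\varphi|$ and $|\bar\partial_b^*\varphi|=|\partial_b\varphi|$. It follows that $\int\la\Box'\varphi,\varphi\ra$ and $\int\la\Box''\varphi,\varphi\ra$ both equal $\|d_b\varphi\|^2=\|d_b^*\varphi\|^2$.
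\end{proof}

\begin{lem}\label{alg}
Let $\varphi\in P^{p,q}$.
\begin{enumerate}[(1)]
\item $K_A(\varphi)\geq\frac{pq(n+2)}{n}\,\Sigma_{n/2}(A)\,|\varphi|^2$ for every $A$.
\item If $p=q$, then $K_R(\varphi)\geq\frac{n(n+2)}{4}\big(\frac{\rho}{n+1}-|C|_-\big)|\varphi|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that
\begin{equation}\label{LS}
|L_S\varphi|^2\leq\frac{p(q+1)}{n}|S|^2|\varphi|^2 .
\end{equation}
By Takagi's factorization we may choose the frame so that $S$ is diagonal with entries $s_i\geq0$. Then $L_S=\sum s_iL_i$, where $L_i=\bar e_i\iota_i$.

The operator $a_i=L_i^*L_i$ projects onto the monomials that contain $\theta^i$ but not $\theta^{\bar i}$. The operator $b_i=L_iL_i^*$ projects onto those that contain $\theta^{\bar i}$ but not $\theta^i$. For $i\neq j$ put $x_{ij}=|a_ib_j\varphi|$. The operator $L_j^*L_i$ maps the range of $a_ib_j$ isometrically onto the range of $a_jb_i$, and it kills the orthogonal complement. Hence $|\la L_i\varphi,L_j\varphi\ra|\leq x_{ij}x_{ji}$.

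For $t\in[0,1]$ we have
\[
2s_is_jx_{ij}x_{ji}\leq t(s_i^2x_{ij}^2+s_j^2x_{ji}^2)+(1-t)(s_i^2x_{ji}^2+s_j^2x_{ij}^2).
\]
Moreover $\sum_jx_{ij}^2\leq q|a_i\varphi|^2$ and $\sum_jx_{ji}^2\leq p|b_i\varphi|^2$. Summing, we obtain
\[
|L_S\varphi|^2\leq\sum_is_i^2\big((1+tq)|a_i\varphi|^2+(1-t)p\,|b_i\varphi|^2\big).
\]
For $t=(p-1)/n$ both coefficients equal $p(q+1)/n$. Since $a_ib_i=0$, this proves \eqref{LS}. By conjugation, $|L_S^*\varphi|^2\leq\frac{q(p+1)}{n}|S|^2|\varphi|^2$.

The weights $w_j=q|L_{S^j}\varphi|^2+p|L_{S^j}^*\varphi|^2$ therefore satisfy
\[
0\leq w_j\leq W:=\frac{pq(n+2)}{n}|\varphi|^2 .
\]
Their sum is $K_I(\varphi)$, where $I=\frac12(\delta_{\alpha\beta}\delta_{\gamma\mu}+\delta_{\alpha\mu}\delta_{\gamma\beta})$ is the identity operator. On primitive forms $I'=\frac{(n+1)p}{2}$, $I''=\frac{(n+1)q}{2}$ and $I^\sharp=\frac{pq}2$. So \eqref{K} gives $\sum w_j=\frac{pq(n+2)}{2}|\varphi|^2=\frac n2W$. Under these constraints, $\sum\nu_jw_j$ is least when the weight is placed on the lowest eigenvalues. This gives (1).

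(2) Let $B$ be the part of \eqref{dec} that involves $E$. Choose the frame so that $E/(n+2)$ is diagonal with entries $\epsilon_i$, and put $n_i=e_i\iota_i$, $\bar n_i=\bar e_i\bar\iota_i$. Then $B'=(n+2)\sum\epsilon_in_i$ and $B''=(n+2)\sum\epsilon_i\bar n_i$.

Two of the four terms of $B^\sharp$ add up to $\sum\epsilon_i(qn_i+p\bar n_i)$. Of the other two, one has the factor $\iota_\beta\bar\iota_\beta$ on the right and one has $e_\alpha\bar e_\alpha$ on the left. These do not contribute, as $\varphi$ is primitive. Hence
\[
K_B(\varphi)=2\sum_i\epsilon_i\la(qn_i+p\bar n_i)\varphi,\varphi\ra .
\]
The Hodge star is unitary, anticommutes with $n_i+\bar n_i-1$, and acts on $\varphi$ as a scalar. Thus $\la(n_i+\bar n_i)\varphi,\varphi\ra=|\varphi|^2$. Since $\sum\epsilon_i=0$, we get $K_B(\varphi)=0$ when $p=q$.

It remains to apply (1) to $R-B=C+\frac{2\rho}{n(n+1)}I$, for which $\Sigma_{n/2}=\frac{\rho}{n+1}-|C|_-$.
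\end{proof}

\begin{prp}\label{van}
\mbox{}\par
\begin{enumerate}[(1)]
\item If, for some contact form, $\Sigma_{n/2}(R)$ is non-negative and somewhere positive, then $\V^{p,q}=0$ for all $p,q\geq1$ with $p+q=n$.
\item Let $n=2m$. If $\rho>(n+1)|C|_-$ for some contact form, then $\V^{m,m}=0$. Such a contact form exists when $(n+1)\||C|_-\|_{L^{n+1}}<\lambda(M)$.
\item Let $n=2m$. Suppose that $(n+1)\||C|_-\|_{L^{n+1}}=\lambda(M)>0$ and $\V^{m,m}\neq0$. Then $M$ has a Yamabe minimizing contact form for which $\rho=(n+1)|C|_-$, and for which some non-zero $\varphi\in P^{m,m}$ is parallel along the contact distribution.
\end{enumerate}
\end{prp}

\begin{proof}
In case (1), let $\theta\wedge\varphi\in\V^{p,q}$. Lemmas \ref{wz} and \ref{alg} show that $\varphi$ is parallel along the contact distribution and vanishes somewhere. The distribution is bracket generating, so $|\varphi|$ is constant, and $\varphi=0$. The first claim of (2) follows in the same way.

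Now suppose that $(n+1)\||C|_-\|_{L^{n+1}}\leq\lambda(M)$. Let $\kappa$ be the first eigenvalue of $-b_n\triangle_b+\rho-(n+1)|C|_-$, and let $v\geq0$ be an eigenfunction in the Folland--Stein space. By H\"older's inequality,
\begin{equation}\label{hold}
\kappa\|v\|_{L^2}^2\geq\Big(\lambda(M)-(n+1)\big\||C|_-\big\|_{L^{n+1}}\Big)\|v\|_{L^{b_n}}^2\geq0 .
\end{equation}

Suppose that $\kappa>0$, as happens when the assumed inequality is strict. Choose a smooth function $f$ with $0<f-(n+1)|C|_-<\kappa$. The operator $-b_n\triangle_b+\rho-f$ has positive first eigenvalue and a smooth positive first eigenfunction $u$. By \eqref{conf}, the form $\hat\theta=u^{2/n}\theta$ satisfies $\hat\rho>u^{-2/n}f>(n+1)|\hat C|_-$. This proves (2).

In case (3) we must therefore have $\kappa=0$. Equality in \eqref{hold} makes $v$ a Yamabe minimizer, so $v$ is smooth and positive \cite{JL87}. The form $v^{2/n}\theta$ has $\rho=(n+1)|C|_-$, and Lemmas \ref{wz} and \ref{alg}(2) give the parallel form.
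\end{proof}

The next result turns the vanishing of $\V^{p,q}$ into a cohomological statement. It plays the role of the $\partial\bar\partial$-lemma.

\begin{prp}\label{key}
Suppose that $\V^{p,q}=0$. Let $\Psi\in F^{p+1}$ and $\Xi\in\bar F^{q+1}$ be closed $(n+1)$-forms on $M$ with the same de Rham class. Then $\Psi=d\eta'$ for some $\eta'\in F^{p+1}$.
\end{prp}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $P^{p,q}$. By Lemma \ref{wz} and H\"ormander's estimate, on $P^{p,q}$ we have
\[
\|\varphi\|_{H^{1/2}}^2\leq c\,(\|d_b^*\varphi\|^2+\|\varphi\|^2).
\]
By \cite{KN}, the self-adjoint operator $\Pi d_bd_b^*$ is then hypoelliptic and has compact resolvent. By Lemma \ref{wz} again, its kernel is isomorphic to $\V^{p,q}=0$. So every element of $P^{p,q}$ has the form $\Pi d_b\xi$ for a smooth horizontal $(n-1)$-form $\xi$.

Write $\Psi-\Xi=d\eta$. After subtracting a suitable $d\xi$ from $\eta$, we may assume that the horizontal $(p,q)$ component of $\eta$ has no primitive part. This component is then $d\theta\wedge\xi_0$, with $\xi_0$ of type $(p-1,q-1)$. Subtracting $d(\theta\wedge\xi_0)$ removes it. Now $\eta=\eta'-\eta''$ with $\eta'\in F^{p+1}$ and $\eta''\in\bar F^{q+1}$. The form
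\[
\Psi-d\eta'=\Xi-d\eta''
\]
is closed and lies in $F^{p+1}\cap\bar F^{q+1}$. It belongs to $\V^{p,q}$, so it is zero.
\end{proof}

\section{Rigidity Theorems for Stein fillings}

Put $N=n+1$, $U=X\setminus S$ and $U^+=X^+\setminus S$. The inclusion $U\subset U^+$ is a homotopy equivalence. Let $\Omega^a$ be the sheaf of holomorphic $a$-forms on $U^+$, and let $\Omega^{[a]}$ be its coherent reflexive extension to $X^+$. Let $\Omega^{\geq a}$ and $\Omega^{[\geq a]}$ be the truncated de Rham complexes, with $b$-forms in degree $b$.

On $U^+$, the symbol $F^a$ denotes forms or currents that contain at least $a$ holomorphic differentials. Either complex computes the hypercohomology $\HH^*(\Omega^{\geq a})$. Pull-back to $M$ maps the smooth forms in $F^a$ onto the ideal $F^a$ of Section 3.

We use three known results.
\begin{enumerate}[(A)]
\item (Andreotti--Grauert \cite{AG}; see also \cite{HeL}.) Let $\psi$ be a strictly plurisubharmonic function on a complex $N$-manifold $W$, such that all sets $\{a\leq\psi\leq b\}$ are compact. For a holomorphic vector bundle $\mathcal F$, the restriction $H^j(W,\mathcal F)\to H^j(\{\psi>b\},\mathcal F)$ is bijective for $j\leq N-2$.

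\item (Steenbrink \cite{St83,St85}, Durfee--Hain \cite{DH}; see also \cite[Chapter 6]{PS}.) Let $L$ be the union of the links of the points of $S$. Let $Y\to X^+$ be a resolution whose exceptional set $D$ is a simple normal crossing divisor. Then $H^k(L)$ has a mixed Hodge structure compatible with cup products. The $a$-th step of its Hodge filtration is the image of $\HH^k(\Omega_Y^{\geq a}(\log D)\otimes\cO_D)$. Its weights are at most $k$ for $k<N$, and at least $k+1$ for $k\geq N$. Moreover, since $X^+$ is Stein,
\[
H^j\big(Y,\Omega_Y^a(\log D)(-D)\big)=0\quad\text{for }a+j>N.
\]

\item (Greuel \cite{Gre}.) Let $B^*$ be a small punctured Stein neighborhood of an isolated singular point that is a local complete intersection of dimension $N$. Let $1\leq j\leq N-2$. Then $H^j(B^*,\Omega^a)$ is zero for $a+j=N+1$ and non-zero for $a+j=N$.
\end{enumerate}

\begin{lem}\label{rep}
\mbox{}\par
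\begin{enumerate}[(1)]
\item Every class in $IH^N(X)$ is represented on $U^+$ by a holomorphic $N$-form, and also by an antiholomorphic one.
\item Every class in $H^N(U^+;\C)$ is represented by a sum $\Psi'+\Xi$ of closed forms $\Psi'\in F^{p+2}$ and $\Xi\in\bar F^{q+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The restriction $H^N(X^+;\C)\to H^N(U^+;\C)$ factors through $\HH^N(X^+,\Omega^{[\geq0]})$. By Cartan's Theorem B, this group is a quotient of $H^0(X^+,\Omega^{[N]})$. This gives a holomorphic representative. Applying the same argument to the conjugate class gives an antiholomorphic one.

(2) Every weight $w$ of $H^N(L)$ satisfies $w+1\geq N+2=(p+2)+(q+1)$. So each weight graded piece is spanned by the step $p+2$ of the Hodge filtration together with the conjugate of the step $q+1$. By induction on the weight, the same holds for $H^N(L)$.

The vanishing in (B) gives $\HH^{N+1}(Y,\Omega_Y^{\geq a}(\log D)(-D))=0$ for every $a$. Hence each class in the $a$-th step lifts to $\HH^N(Y,\Omega_Y^{\geq a}(\log D))$. It is therefore the restriction to $L$ of a closed form in $F^a$ on $U^+$.

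After subtracting forms of the required kind, we may thus assume that the given class vanishes on $L$. By the Mayer--Vietoris sequence it then lies in $IH^N(X)$. By (1) it has a representative in $\bar F^N\subset\bar F^{q+1}$.
\end{proof}

\begin{lem}\label{ext}
Suppose that $\V^{p,q}=0$. Let $\Psi\in F^{p+1}$ be a closed $N$-form on $U^+$ that is cohomologous to a closed form in $\bar F^{q+1}$. Then the class of $\Psi$ in $\HH^N(U,\Omega^{\geq p+1})$ is zero.
\end{lem}

\begin{proof}
By Proposition \ref{key}, the pull-back of $\Psi$ to $M$ is $d\eta'$ with $\eta'\in F^{p+1}$. Extend $\eta'$ to a form $\tilde\eta\in F^{p+1}$ on $U^+$. The closed form $\Psi-d\tilde\eta$ pulls back to zero on $M$. Hence
\[
\Theta=\mathbf 1_X\,(\Psi-d\tilde\eta)
\]
is a closed current on $U^+$, and it lies in $F^{p+1}$.

Embed $X^+$ properly in some $\C^k$ and put $\psi=|z|^2+\sum_{x\in S}\log|z-x|^2$. Then (A) applies to $W=U^+$, and $\Theta$ vanishes on $W_b=\{\psi>b\}$ for large $b$. By (A), the relative groups $H^j(U^+,W_b;\Omega^a)$ vanish for $j\leq N-2$. The group $\HH^N(U^+,W_b;\Omega^{\geq p+1})$ is built from those with $j=N-a\leq q\leq N-2$, so it vanishes too. Thus the class of $\Theta$ in $\HH^N(U^+,\Omega^{\geq p+1})$ is zero. On $U$, this is the class of $\Psi$.
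\end{proof}

\begin{prp}\label{fill}
Suppose that $\V^{p,q}=0$ for some $p,q\geq1$ with $p+q=n$. Then $IH^{n+1}(X)=0$, and no singular point of $X$ is a local complete intersection. If $q=1$, then every Gorenstein singular point of $X$ is rigid.
\end{prp}

\begin{proof}
Let $c\in IH^N(X)$. By Lemma \ref{rep}(1), a holomorphic representative of $c$ satisfies the hypothesis of Lemma \ref{ext}. Hence $c=0$.

Let $x\in S$, with small punctured Stein neighborhood $B^*$. For $j\geq1$, the local cohomology group $H^{j+1}_x(\Omega^{[a]})$ equals $H^j(B^*,\Omega^a)$. We claim that
\begin{equation}\label{crit}
H^j(B^*,\Omega^{N+1-j})=0\ \text{ for }1\leq j\leq q\quad\Longrightarrow\quad H^q(B^*,\Omega^{p+1})=0 .
\end{equation}
The hypothesis gives $\HH_x^{N+2}(\Omega^{[\geq p+2]})=0$. Also $\HH^{N+1}(X^+,\Omega^{[\geq p+1]})=0$, because $X^+$ is Stein. Hence both of the maps
\[
\HH^N(U^+,\Omega^{\geq p+1})\to\HH_x^{N+1}(\Omega^{[\geq p+1]})\to H_x^{q+1}(\Omega^{[p+1]})=H^q(B^*,\Omega^{p+1})
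\]
are onto. So any $h\in H^q(B^*,\Omega^{p+1})$ is the image of a closed form $\Psi\in F^{p+1}$ on $U^+$.

Subtracting a closed form in $F^{p+2}$ from $\Psi$ does not change $h$. By Lemma \ref{rep}(2), we may therefore assume that $\Psi$ is cohomologous to a closed form in $\bar F^{q+1}$. Lemma \ref{ext} now gives $h=0$, which proves \eqref{crit}.

Since $(p+1)+q=N$, a complete intersection singular point would contradict \eqref{crit}, by (C).

Finally let $q=1$ and let $x$ be Gorenstein. Near $x$ we have $\Omega^{[N]}\cong\cO$, which has depth $N\geq3$. So $H^1(B^*,\Omega^N)=0$, and \eqref{crit} gives $H^1(B^*,\Omega^{N-1})=0$. On $B^*$ the sheaf $\Omega^{N-1}$ is isomorphic to the tangent sheaf. The space $T^1_x$ of first order deformations injects into the first cohomology of the tangent sheaf of $B^*$ \cite{Sch}. Hence $T_x^1=0$.
\end{proof}

Combining Proposition \ref{fill} with Proposition \ref{van} gives the two main theorems.

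\begin{thm}\label{main1}
Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\geq5$, with filling $X$. Suppose that, for some contact form, $\Sigma_{n/2}(R)$ is non-negative and somewhere positive. Then:
\begin{enumerate}[(a)]
\item $IH^{n+1}(X)=0$;
\item no singular point of $X$ is a local complete intersection;
\item every Gorenstein singular point of $X$ is rigid.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\geq5$, with $n$ even. Suppose that
\begin{equation}\label{pinch}
(n+1)\,\big\||C|_-\big\|_{L^{n+1}}<\lambda(M).
\end{equation}
Then (a) and (b) hold, and so does (c) if $n=2$. For $n=2$, the inequality \eqref{pinch} follows from $\|C\|_{L^3}<\lambda(M)/\sqrt6$.

If instead the two sides of \eqref{pinch} are equal and positive, then either the same conclusions hold, or $M$ has a Yamabe minimizing contact form and a non-zero primitive $(\frac n2,\frac n2)$-form that is parallel along the contact distribution.
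\end{thm}

\begin{rmk}
Both theorems are sharp. In Example \ref{tube}, the manifolds with $k\leq n$ satisfy the hypothesis of Theorem \ref{main1} and have $H^k(X)\neq0$. So no lower degree can be added to (a). The manifold with $k=n+1$ violates (a), although $\Sigma_{n/2}(R)=0$ and $R$ is $l$-positive for every $l>\frac n2$.

In Example \ref{quad}, $M_0$ violates (b) and gives equality in \eqref{pinch}. The manifolds $M_t$ with $t>0$ violate (a), and they approach equality as $t\to0$.
\end{rmk}

\begin{cor}\label{cor}
Suppose that $M$ satisfies the hypothesis of Theorem \ref{main1}, or that $n$ is even and \eqref{pinch} holds.
\begin{enumerate}[(1)]
\item If $M$ bounds a Stein space whose singular points are isolated local complete intersections, then this space is smooth and has $H_{n+1}(X;\Z)=0$.
\item If moreover $M$ is a homotopy sphere, then $X$ is diffeomorphic to a ball and $M$ is diffeomorphic to the standard sphere.
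\item If $a_i\in H^{k_i}(M;\C)$, where $1\leq k_i\leq n-1$ and $\sum k_i=n+1$, then $a_1\cup\dots\cup a_l=0$. In particular, no CR structure on $T^{n+1}\times S^n$ satisfies either hypothesis.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Such a space is normal, so it is the filling, and it is smooth by (b). The group $H_{n+1}(X;\Z)$ is free, because $X$ has the homotopy type of a complex of dimension $n+1$. So it vanishes by (a).

For the other two statements, take a strictly plurisubharmonic defining function of $X$ with logarithmic poles at $S$. Morse theory shows that $U\cup M$ is obtained from a collar of $M$ by attaching handles of index at least $n+1$.

(2) Here $S$ is empty, so $\pi_j(X)=0$ for $1\leq j\leq n$. By (1), $X$ is contractible. The $h$-cobordism theorem \cite{Sm62b} shows that it is a ball.

(3) Each $a_i$ extends to a class $\tilde a_i$ on $U$. By (B), the restriction of $\prod\tilde a_i$ to $L$ has weights at most $N$, while $H^N(L)$ has weights at least $N+1$. So this restriction is zero, and $\prod\tilde a_i\in IH^N(X)=0$.
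\end{proof}

With no curvature assumption, such products vanish when $\sum k_i\geq n+2$ \cite{Bun,PP}. The manifold $T^{n+1}\times S^n$ of Example \ref{tube} shows that curvature is needed to reach degree $n+1$.

\section{A sphere theorem for Sasakian five-manifolds}

Let $M$ be a closed Sasakian five-manifold. Without changing the CR structure, we may choose a torsion-free contact form $\theta$ whose Reeb field generates a circle action \cite[Theorem 7.1.10]{BG}. The quotient $Z$ is a K\"ahler orbifold, and its K\"ahler form $\omega$ pulls back to $d\theta$. Sheaves and forms on $Z$ are understood in the orbifold sense.

\begin{lem}\label{tw}
Suppose that $\V^{1,1}=0$. Then $h^{1,1}(Z)=1$. If $M$ is also simply connected, then $H^1(Z,\Omega^1\otimes\mathcal L)=0$ for every holomorphic line bundle $\mathcal L$ whose real first Chern class is non-zero.
\end{lem}

\begin{proof}
A primitive harmonic $(1,1)$-form $\varphi$ on $Z$ gives an element $\theta\wedge\varphi$ of $\V^{1,1}$. Hence $h^{1,1}(Z)=1$.

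It follows that $\mathcal L$ has a Hermitian metric whose Chern connection $D=D'+D''$ has curvature $-\ii\,t\omega$, with $t\neq0$ constant. Let $\varphi$ be a $D''$-harmonic $(1,1)$-form with values in $\mathcal L$. By the Akizuki--Nakano identity, the Laplacians of $D'$ and $D''$ agree in total degree two. So $\varphi$ is killed by $D'$, $D''$ and their adjoints. The K\"ahler identities then show that the trace of $\varphi$ is a parallel section of $\mathcal L$. Since $t\neq0$, the trace is zero, and $\varphi$ is primitive.

On the pull-back of $\mathcal L$ to $M$, the connection $D+\ii\,t\theta$ is flat. As $M$ is simply connected, there is a global parallel unit section $s$. Write the pull-back of $\varphi$ as $\varphi_0\otimes s$. Then $\varphi_0\in P^{1,1}$ and $d\varphi_0\equiv0$ modulo $\theta$. So $\theta\wedge\varphi_0\in\V^{1,1}$, and $\varphi=0$.
\end{proof}

\begin{thm}\label{main3}
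Let $M$ be a closed connected Sasakian five-manifold with
\[
\|C\|_{L^3}<\frac{1}{\sqrt6}\,\lambda(M),
\]
or more generally with $3\||C|_-\|_{L^3}<\lambda(M)$. Then the universal cover of $M$ is diffeomorphic to $S^5$. The constant is optimal: equality holds for the homogeneous Sasakian structure on $S^2\times S^3$.
\end{thm}

\begin{proof}
The last assertion is contained in Example \ref{quad}. By \eqref{five} and Proposition \ref{van}(2), some contact form has $\rho>3|C|_-$. This condition lifts to finite covers. Hence $M$ and all its finite covers have $\lambda>0$ and $\V^{1,1}=0$.

Testing $\lambda(M)>0$ with $u=1$ shows that the Sasakian contact form has $\int\rho>0$. That is, $c_1(Z)\cdot[\omega]>0$. Since $h^{1,1}(Z)=1$, the class $c_1(Z)$ is a positive multiple of $[\omega]$. By the transverse Calabi--Yau theorem, a D-homothety and Myers' theorem, $\pi_1(M)$ is finite \cite[Section 7.5]{BG}.

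Replace $M$ by its universal cover, and choose $\theta$ and $Z$ anew. Again $c_1(Z)>0$, so $h^{1,0}(Z)=h^{2,0}(Z)=0$ and $b_2(Z)=1$. Let $D_i$ be the components of the branch divisor of $Z$, with multiplicities $m_i\geq2$. They are smooth curves, of genus $g_i$ say. Koll\'ar \cite[Section 5]{Kol} proved that if $H_1(M;\Z)=0$, then
\[
H_2(M;\Z)\cong\Z^{b_2(Z)-1}\oplus\bigoplus_i(\Z/m_i)^{2g_i}.
\]
We claim that every $g_i$ is zero.

Let $\cD$ be the reduced orbifold divisor over $D_i$. The isotropy groups of $Z$ are cyclic. So in a chart with coordinates $(z,w)$ we may take $\cD=\{z=0\}$, fixed by the reflection $z\mapsto e^{2\pi\ii/m_i}z$. There are exact sequences
\begin{gather*}
0\to\Omega^1\to\Omega^1(\log\cD)\to\cO_{\cD}\to0,\\
0\to\Omega^1(\log\cD)\to\Omega^1\otimes\cO(\cD)\to\mathcal Q\to0,
\end{gather*}
where $\mathcal Q$ is the line bundle on $\cD$ generated locally by $dw/z$.

The reflection acts non-trivially on $dw/z$. Hence $\mathcal Q$ has no invariant local sections, and so no cohomology. By Lemma \ref{tw},
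\[
H^1(Z,\Omega^1(\log\cD))=H^1(Z,\Omega^1\otimes\cO(\cD))=0 .
\]
The first sequence now shows that $H^1(D_i,\cO)$ injects into $H^2(Z,\Omega^1)$. The latter is dual to $H^0(Z,\Omega^1)=0$. Hence $g_i=0$.

Thus $M$ is simply connected and $H_2(M;\Z)=0$. By Smale's theorem \cite{Sm62a}, it is diffeomorphic to $S^5$.
\end{proof}

\end{document}
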